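\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title{A short proof of the uniqueness of characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Feliu's theorem that a weakly additive system of maps
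from algebraic $K$-theory to an $H$-space is determined by its values on the
classifying schemes $BGL_N$. The proof is a formula which recovers the system
from those values, and which follows from the naturality of the Bousfield--Kan
completion. The uniqueness of operations and of characteristic classes on
higher $K$-theory is a consequence.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with deciding when two maps defined on higher algebraic
$K$-theory are equal. The question comes up whenever a regulator or an Adams
operation has been constructed in two ways. Feliu \cite{Fel} answered it for
\emph{weakly additive} systems of maps from the simplicial sheaves
$\Z\times\Z_\infty BGL_N$ to an $H$-space: such a system is determined by its
values on the universal class and on the constant classes over $BGL_N$
(\cite{Fel}, Corollary 3.12 and Theorem 3.16). We reprove this as Theorem
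\ref{main}.

Let $S$ be a noetherian scheme of finite dimension, let $S_\cdot\cP$ be the
Waldhausen simplicial sheaf on its big Zariski site, and let
$\Phi,\Phi':S_\cdot\cP\to F$ be $H$-space maps. The theorem has two principal
consequences.
{\itshape
\begin{enumerate}[(i)]
\item Suppose that $F\simeq S_\cdot\cP$. If $\Phi$ and $\Phi'$ coincide on
$K_0(BGL_{N/S})$ for every $N$, then they coincide on $K_m(X)$ for every scheme
$X$ of the site and every $m\geq0$.
\item Suppose that $F$ represents a twisted duality theory in Gillet's sense.
Then the same conclusion holds if $\Phi$ and $\Phi'$ coincide on $K_0$ of the
Grassmannians over $S$.
\end{enumerate}}

The whole difficulty is to pass from $BGL_N$ to its completion. In \cite{Fel},
a Yoneda lemma for inductive systems reduces the theorem to the assertion that
$[\Z_\infty BGL_N,F]\to[BGL_N,F]$ is bijective for each fixed $N$, which is used
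there without proof. That assertion is not formal, because $\Z_\infty$ can
change the homology of a space (\cite{BK}, VII.5). We do not need it. We glue
the given system into one map on $\Z_\infty BGL$ and apply $\Z_\infty$ a second
time. If $\eta$ denotes the completion map, this shows that the members
$\phi_N$ of the system satisfy
$$\phi_N=\eta^{-1}\circ\Z_\infty\bigl(\phi_N|_{BGL_N}\bigr)$$
on $\Z_\infty BGL_N$, and the theorem can be read off. The argument uses no
obstruction theory, no homological localization of sheaves and no
$\varprojlim^1$ computation. Its inputs are two basic properties of $\Z_\infty$,
Quillen's plus construction, and the $K$-coherence of schemes, which is already
needed for a system to act on their $K$-groups.

The right hand side of the formula is the recipe by which Gillet \cite{Gil}
constructed his Chern classes; the point is that \emph{every} compatible system
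is obtained by it. The cancellation that proves this is a standard device in
the theory of completions (compare \cite{BK}, II.2). Maps out of the stable
space $\Z_\infty BGL$ have been studied by Gillet and Soul\'e \cite{GS} and by
Zanchetta (\cite{Zan19}, Chapter 1), who uses completion of diagrams and
homological localization; see also Levine \cite{Lev}. Riou \cite{Riou}
classified the operations on $K$-theory over a regular base by
$\mathbb A^1$-homotopy theory, and Zanchetta \cite{Zan21} extended this to
singular schemes. Their classifications go beyond the theorem treated here, and
are not used.

Section 1 fixes the notation and lists the results we quote. The theorem is
proved in Section 2. In Section 3 we deduce (i) and (ii), the latter directly
from the projective bundle formula. Section 4 contains two complements, neither
of which is used earlier. The first extends the theorem from Zariski sites to
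all ringed topoi. The second concerns the ``only if'' clause of \cite{Fel},
Theorem 3.16. That clause is immediate when $BGL_N$ is allowed as a test space,
as it is in \cite{Fel}, Corollary 3.12, and in Theorem \ref{main}. We show that
it fails if only $K$-coherent test spaces are allowed.

\section{Simplicial sheaves, completion and $K$-theory}

Throughout, $\bC$ is a Zariski site of schemes of finite type over $S$. We
assume that it is stable under passage to open subschemes and that it contains
the terms of the simplicial scheme $BGL_{N/S}$.

\subsection{The homotopy category}
A \emph{space} is a simplicial presheaf on $\bC$. We use the local model
structure of \cite{Jar}, in which a space is weakly equivalent to its
sheafification, and write $[Y,F]$ for the maps in the pointed homotopy
category. If $F$ is fibrant, these are the pointed simplicial homotopy classes
of maps. For a space $X$, put $H^{-m}(X,F)=[S^m\wedge X_+,F]$.

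An \emph{$H$-space} is a pointed space $F$ with a multiplication
$\mu\in[F\times F,F]$ for which the base point is a two-sided unit. We always
choose a fibrant model for the target $F$. Then $\mu$ and the unit homotopies
are actual maps, so every $F(U)$ is an ordinary $H$-space.

\begin{lema}\label{free}
For a pointed space $Y$ and an $H$-space $F$, the map $[Y,F]\to H^0(Y,F)$ that
forgets base points is injective.
\end{lema}
\begin{proof}
Its fibres are the orbits of the fundamental group of the global sections of
$F$. The homotopy $t\mapsto\mu(f,\gamma(t))$ shows that any loop $\gamma$ fixes
the class of any pointed map $f$.
\end{proof}

\subsection{Integral completion}
Write $L$ for the Bousfield--Kan functor $\Z_\infty$ on pointed simplicial sets
and $\eta_Y:Y\to LY$ for its natural transformation. We use two properties.
\begin{enumerate}
\item[(C1)] $L$ preserves connectedness and takes integral homology
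isomorphisms to weak equivalences (\cite{BK}, I.5.5 and I.6.1).
\item[(C2)] $\eta_Y$ is a weak equivalence if $Y$ is connected and simple, for
instance a connected $H$-space (\cite{BK}, III.5).
\end{enumerate}
We apply $L$ to pointed spaces section by section. Let $\cH$ be the category
obtained from pointed spaces by inverting the \emph{sectionwise} weak
equivalences. By (C1), $L$ and $\eta$ descend to $\cH$. Maps that are equal in
$\cH$ are also equal in the local homotopy category.

\subsection{$K$-theory}
Put
$$B_N(U)=BGL_N(\cO(U)),\quad B=\bigcup_NB_N,\quad
\K^N=\Z\times LB_N,\quad \K=\Z\times LB,$$
and $K_m(X)=H^{-m}(X,\K)$. Thus $B_N$ is the space represented by $BGL_{N/S}$.
Addition of integers and direct sum of matrices make $\K$ an $H$-space, which
is equivalent to $\Omega S_\cdot\cP$. For this, and for the comparison with
Quillen's groups, see \cite{GS}, \S3.2.

The definition of a \emph{$K$-coherent} space $X$ requires that
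\begin{equation}\label{coh}
\varinjlim_N H^{-m}(X,\K^N)\longrightarrow H^{-m}(X,\K)
\end{equation}
be bijective for all $m\geq0$, and we use no other part of it. Noetherian
schemes of finite dimension are $K$-coherent (\cite{GS}, Proposition 5).

\begin{lema}\label{input}
\leavevmode
\begin{enumerate}[(a)]
\item The map $L\eta_B:LB\to LLB$ is invertible in $\cH$.
\item Let $T$ be the pointed mapping telescope of $LB_1\to LB_2\to\cdots$. Then
$T\to LB$ is a local weak equivalence.
\end{enumerate}
\end{lema}
\begin{proof}
(a) For every ring $A$, Quillen's map $BGL(A)\to BGL(A)^+$ is a homology
isomorphism to a connected $H$-space (\cite{Wei}, IV.1). By (C1) and (C2) it is
equivalent to $\eta_{BGL(A)}$. So the latter is a homology isomorphism, and
(C1) applies.

(b) The $m$-th homotopy sheaf of a pointed space $Y$ is associated to
$U\mapsto H^{-m}(U,Y)$. Sheafifying \eqref{coh} for $X=U$ therefore shows that
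$T\to LB$ induces isomorphisms of homotopy sheaves at the base point. This
suffices, since both spaces have connected sections.
\end{proof}

\section{Characterizing maps from $K$-theory}

Fix an $H$-space $F$. Let $F^\circ(U)$ be the component of the base point in
$F(U)$. It is a connected $H$-space, so $\eta_{F^\circ}$ is invertible in $\cH$
by (C2). If $Y$ has connected sections, all pointed maps $Y\to F$ and all
pointed homotopies between them take values in $F^\circ$. Hence a class in
$[Y,F]$ gives a well defined map $Y\to F^\circ$ in $\cH$, from which the class
is recovered by composing with $F^\circ\subset F$. We denote both by the same
letter.

\subsection{Compatible systems}
A sequence of classes $\phi_N\in[LB_N,F]$ is \emph{compatible} if $\phi_{N+1}$
restricts to $\phi_N$ for every $N$. The same term is used for classes in
$[\K^N,F]$.

\begin{prop}\label{formula}
Every compatible system $\phi_N\in[LB_N,F]$ satisfies
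$$\phi_N=\eta_{F^\circ}^{-1}\circ L(\phi_N\,\eta_{B_N}).$$
In particular, $\phi_N$ is determined by its restriction in $[B_N,F]$.
\end{prop}
\begin{proof}
Representatives of the $\phi_N$, together with homotopies expressing their
compatibility, form a map $T\to F$. By Lemma \ref{input}(b) there is thus a
class $\phi\in[LB,F]$ which restricts to every $\phi_N$.

We now work in $\cH$. Put $\psi=\eta_{F^\circ}^{-1}\circ L(\phi\,\eta_B)$.
Naturality of $\eta$ gives $\psi\,\eta_B=\phi\,\eta_B$. Apply $L$ and cancel the
isomorphism $L\eta_B$ to obtain $L\psi=L\phi$. By naturality again,
$$\phi=\eta_{F^\circ}^{-1}\circ L\phi\circ\eta_{LB}
=\eta_{F^\circ}^{-1}\circ L\psi\circ\eta_{LB}=\psi .$$
The restriction of this equality to $LB_N$ is the stated formula.
\end{proof}

\subsection{The uniqueness theorem}
Let $\pr_1,\pr_2$ be the projections of $\K^N=\Z\times LB_N$, and let $j_1,j_2$
be the inclusions of the two factors.

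\begin{df}[\cite{Fel}]
Let $\bullet_N$ be an arbitrary binary operation on the set $[\K^N,F]$, for
each $N\geq1$. A compatible system $\Phi_N\in[\K^N,F]$ is \emph{weakly
additive} for these operations if
\begin{equation}\label{weak}
\Phi_N=(\Phi_N\,j_1\pr_1)\bullet_N(\Phi_N\,j_2\pr_2)\qquad\text{for all }N.
\end{equation}
\end{df}

By composition, a compatible system induces for every space $X$ maps
\begin{equation}\label{induced}
\Phi:\varinjlim_M H^{-m}(X,\K^M)\longrightarrow H^{-m}(X,F),\qquad m\geq0.
\end{equation}
In $\varinjlim_MH^0(B_N,\K^M)$, let $i_N$ be the class of $j_2\,\eta_{B_N}$,
and let $u_r$ be the class of the constant map with value $(r,*)$, for
$r\in\Z$.

\begin{theo}\label{main}
Let $F$ be an $H$-space, and let $\{\Phi_N\}$ and $\{\Phi'_N\}$ be weakly
additive for the same operations. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Phi(i_N)=\Phi'(i_N)$ and $\Phi(u_r)=\Phi'(u_r)$ in $H^0(B_N,F)$, for
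all $N\geq1$ and $r\in\Z$.
\item $\Phi_N=\Phi'_N$ for all $N\geq 1$.
\item The maps \eqref{induced} induced by the two systems agree for all spaces
$X$ and all $m\geq0$.
\end{enumerate}
When they hold, the maps $\Phi,\Phi':K_m(X)\to H^{-m}(X,F)$ agree for every
$K$-coherent space $X$, and in particular for every scheme in $\bC$.
\end{theo}
\begin{proof}
Clearly (b) implies (c), and (c) implies (a) and the last assertion. Assume
(a). The equality at $i_N$ and Lemma \ref{free} give
$\Phi_Nj_2\,\eta_{B_N}=\Phi'_Nj_2\,\eta_{B_N}$ in $[B_N,F]$. Hence
$\Phi_Nj_2=\Phi'_Nj_2$, by Proposition \ref{formula}. The equality at $u_r$,
restricted to the base point of $B_N$, says that $\Phi_Nj_1$ and $\Phi'_Nj_1$
agree at $r$. As $\Z$ is a wedge of copies of $S^0$, we get
$\Phi_Nj_1=\Phi'_Nj_1$. Now \eqref{weak} gives (b).
\end{proof}

\section{Morphisms to $K$-groups and to cohomology}

\subsection{$H$-space maps}

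\begin{cor}\label{hmaps}
Let $\Phi,\Phi':\K\to F$ be $H$-space maps. Their restrictions to the $\K^N$
are weakly additive for the multiplication of $F$. If $\Phi$ and $\Phi'$ agree
on the images of $i_N$ and $u_r$ in $K_0(B_N)$, for all $N$ and $r$, then they
agree on $K_m(X)$ for all $K$-coherent $X$ and all $m\geq0$.
\end{cor}
\begin{proof}
The addition of $\K$ is defined factor by factor, so the inclusion
$\K^N\to\K$ is the sum of its composites with $j_1\pr_1$ and $j_2\pr_2$. An
$H$-space map turns this identity into \eqref{weak}. Now apply Theorem
\ref{main}.
\end{proof}

A pointed map $\Phi:S_\cdot\cP\to F$ acts on $K$-groups through the $H$-space
map $\Omega\Phi:\K\to\Omega F$. Thus Corollary \ref{hmaps} proves statement (i)
of the introduction. For the applications to lambda and Adams operations we
refer to \cite{Fel}, \S4.

\subsection{Characteristic classes}
Let $\cF^*(*)$ be a bounded below graded complex of sheaves, zero in degrees
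$<b$ say, that defines a twisted duality theory \cite{Gil}. As this setting
presupposes, the site now contains the Grassmannians and the projective bundles
over its objects. With $\cK$ the Dold--Puppe functor, write
$$H^i(Y,j)=H^0\bigl(Y,\cK(\cF(j)[i])\bigr)$$
for the hypercohomology of a simplicial scheme $Y$. It vanishes for $i<b$.

We only use that these groups have products, natural first Chern classes of
positive degree, and the projective bundle formula (\cite{Gil}, \S2): if $W$ is
a vector bundle of rank $n$ on $Y$, then $H^*(\mathbb P(W),*)$ is free over
$H^*(Y,*)$ on $1,\xi,\dots,\xi^{n-1}$, where $\xi=c_1(\cO(1))$.

Let $Gr(N,k)$ be the Grassmannian over $S$ of rank $N$ subbundles of $\cO^k$.
Its tautological bundle is classified by a map $g:Gr(N,k)\to B_N$ in the
unpointed homotopy category. The next lemma is well known; see \cite{AI} for
much more general results. The proof adapts the classical device of comparing
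two bundles inside their direct sum (compare also \cite{AHI}).

\begin{lema}\label{grass}
If $k\geq N$ and $k-N\geq i-b$, then $g^*:H^i(B_N,j)\to H^i(Gr(N,k),j)$ is
injective.
\end{lema}
\begin{proof}
For a bundle $W$ of rank $n\geq N$ on $B_N$, let $D(W)\to B_N$ be the bundle of
flags $0=V_0\subset V_1\subset\dots\subset V_N\subset W$, where $V_a$ is a
subbundle of rank $a$. It is a tower of projective bundles. So its cohomology
is free over that of $B_N$ on the monomials
$$\xi_1^{e_1}\cdots\xi_N^{e_N},\qquad 0\leq e_a\leq n-a,\qquad
\xi_a=c_1\bigl((V_a/V_{a-1})^\vee\bigr).$$
Let $E$ be the universal bundle on $B_N$, and consider the inclusions
$$D(E)\xrightarrow{\ s\ }D(E\oplus\cO^k)\xleftarrow{\ t\ }D(\cO^k),$$
which preserve the tautological flags. A class of degree $i$ on the middle
space involves only monomials with all $e_a\leq i-b\leq k-N$. These are also
basis elements for $D(\cO^k)$, so $t^*$ is injective in degree $i$.

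Suppose that $g^*x=0$. Let $y$ be the pullback of $x$ along the classifying map
of the bundle $V_N$ on $D(E\oplus\cO^k)$. On $D(\cO^k)$ this bundle comes from
$Gr(N,k)$, so $t^*y=0$, and hence $y=0$. On $D(E)$ it is the pullback of $E$,
so $s^*y=x\cdot1$. Since $1$ is a basis element, $x=0$.
\end{proof}

\begin{cor}\label{classes}
Let $F$ be a product of spaces $\cK(\cF(j)[i])$. Two systems
$\Phi_N,\Phi'_N\in[\K^N,F]$ that are weakly additive for the same operations
are equal if and only if they agree on $K_0(Gr(N,k))$ for all $N$ and $k$.
\end{cor}
\begin{proof}
Suppose that they agree on the Grassmannians, and let $z$ be $i_N$ or $u_r$.
For every $k$,
$$g^*\Phi(z)=\Phi(g^*z)=\Phi'(g^*z)=g^*\Phi'(z).$$
Lemma \ref{grass}, applied to each factor of $F$, gives $\Phi(z)=\Phi'(z)$, and
Theorem \ref{main} applies. The converse is clear.
\end{proof}

The loop space of such a product is again such a product. So Corollaries
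\ref{hmaps} and \ref{classes} prove statement (ii). Corollary \ref{classes}
also covers the individual Chern classes: they factor through $\pr_2$, and are
therefore weakly additive.

\section{Complements}

\subsection{Arbitrary ringed topoi}
Corollary 3.12 of \cite{Fel} is stated for any ringed topos. Our proof of the
equivalence in Theorem \ref{main} used schemes only in Lemma \ref{input}(b).
The following lemma shows that $T\to LB$ is a sectionwise weak equivalence on
every ringed site. So the same proof works in that generality.

\begin{lema}
For every ring $A$ and every $i\geq1$, the map
$$\varinjlim_N\pi_i\,LBGL_N(A)\longrightarrow\pi_i\,LBGL(A)$$
is bijective.
\end{lema}
\begin{proof}
Let $E_3(A)$ be the perfect group generated by the elementary $3\times3$
matrices. For $N\geq3$ put
$$Y_N=BGL_N(A)\cup_{BE_3(A)}BE_3(A)^+.$$
This is the plus construction for the normal subgroup generated by the
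elementary matrices, and $Y=\bigcup Y_N$ is $BGL(A)^+$. By (C1) we may replace
$BGL_N(A)$ by $Y_N$ and $BGL(A)$ by $Y$. By (C2) the composite
$$\varinjlim\pi_iY_N\longrightarrow\varinjlim\pi_iLY_N\longrightarrow\pi_iLY$$
is bijective. It remains to show that the first arrow is onto.

We claim that $x$ and $\gamma\cdot x$ have the same image in $\pi_nY_{2N}$, for
all $x\in\pi_nY_N$ and $\gamma\in GL_N(A)$. By the universal property of the
plus construction, the homomorphism $(h,k)\mapsto h\oplus\gamma^k$ from
$GL_N(A)\times\Z$ to $GL_{2N}(A)$ induces a map $Y_N\times S^1\to Y_{2N}$ that
extends the inclusion up to homotopy. Hence $1\oplus\gamma$ fixes the image of
$x$. By Whitehead's lemma, $1\oplus\gamma=\gamma\oplus1$ in $\pi_1Y_{2N}$. This
proves the claim.

Put $W_0=Y_N$. Obtain $W_n$ from $W_{n-1}$ by attaching $(n+1)$-cells along all
elements $(\gamma\cdot x)x^{-1}$, with $\gamma\in\pi_1W_{n-1}$ and
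$x\in\pi_nW_{n-1}$. By the claim and induction, $Y_N\to Y_{2^nN}$ extends over
$W_n$. By construction, the Postnikov section $P_nW_n$ is simple.

Take $n=i+2$. A map that is a homology isomorphism in degrees $\leq i+2$
induces a bijection on $\pi_iL(-)$ (\cite{BK}, I.6.2). Applying this to
$W_n\to P_nW_n$ and using (C2), we find that $\pi_iW_n\to\pi_iLW_n$ is
bijective. So the image of $\pi_iLY_N$ in $\pi_iLY_{2^nN}$ comes from
$\pi_iY_{2^nN}$, as required.
\end{proof}

\subsection{$K$-coherent test spaces}
In condition (c) of Theorem \ref{main}, ``all spaces'' cannot be replaced by
``all $K$-coherent spaces''. The example is modelled on the universal phantom
maps of Gray and McGibbon \cite{GM}.

\begin{ex}
Let $t$ generate $H^1(\R P^\infty;\Z/2)$, and let $R_n$ be the homotopy fibre
of $t^n:\R P^\infty\to K(\Z/2,n)$. Let $C$ be the cofibre of
$\bigvee_{n\geq2}R_n\to\R P^\infty$, and let
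$\delta:\R P^\infty\to G=\Omega^\infty\Sigma^\infty C$ be the canonical map.

This map is essential. Otherwise $\bigvee R_n\to\R P^\infty$ would have a
stable section. Looking at $H_1$, we see that one of its components would pull
$t|_{R_n}$ back to $t$. Applying Steenrod squares, it would pull
$t^{2^k}|_{R_n}$ back to $t^{2^k}\neq0$, which is impossible for $2^k\geq n$.

Take $S=\Spec\R$. Evaluation at $S$ is a stalk functor, so the $H$-space
$F(U)=G^{U(S)}$ satisfies $[Y,F]=[Y(S),G]$. The natural map $\K(S)\to BO$
provides Stiefel--Whitney classes $w_j$ that obey the Whitney formula. For
$j>M$ the class $w_j$ vanishes on $\K^M(S)$, by Proposition \ref{formula}
applied to $U\mapsto K(\Z/2,j)^{U(S)}$. Let $\Phi\in[\K,F]$ correspond to
$\delta\circ w_1$, and let $\Phi'$ be constant. Both factor through $\pr_2$, so
they are weakly additive for the multiplication of $F$. They differ at $i_1$,
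because $w_1:B\R^\times\to\R P^\infty$ has a section.

Now let $X$ be $K$-coherent and let $x\in K_m(X)$. Then $w_1(x)$ is nilpotent.
For $m>0$ this holds because it is a class on a suspension. For $m=0$, form the
line bundle $\det x$ by means of $\K\to LB\to LB_1\simeq B_1$. The element
$1-[\det x]$ of $K_0(X)$ has total Stiefel--Whitney class $\sum_jw_1(x)^j$, and
it comes from some $\K^M$. Hence $w_1(x)^{M+1}=0$. In both cases $w_1(x)$ lifts
to some $R_n$, so $\Phi(x)=\Phi'(x)$.
\end{ex}

\begin{thebibliography}{AHI25}

\bibitem[AHI25]{AHI}
T.~Annala, M.~Hoyois and R.~Iwasa, \emph{Algebraic cobordism and a
Conner--Floyd isomorphism for algebraic $K$-theory}, J. Amer. Math. Soc.
\textbf{38} (2025).

\bibitem[AI22]{AI}
T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of $K$-theory},
arXiv:2204.03434.

\bibitem[BK72]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
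localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem[Fel06]{Fel}
E.~Feliu, \emph{On uniqueness of characteristic classes}, arXiv:math/0606244.

\bibitem[Gil81]{Gil}
H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv.
in Math. \textbf{40} (1981), 203--289.

\bibitem[GM93]{GM}
B.~Gray and C.~A. McGibbon, \emph{Universal phantom maps}, Topology \textbf{32}
(1993), 371--394.

\bibitem[GS99]{GS}
H.~Gillet and C.~Soul\'e, \emph{Filtrations on higher algebraic $K$-theory},
Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999, pp.~89--148.

\bibitem[Jar87]{Jar}
J.~F. Jardine, \emph{Simplicial presheaves}, J. Pure Appl. Algebra \textbf{47}
(1987), 35--87.

\bibitem[Lev97]{Lev}
M.~Levine, \emph{Lambda-operations, $K$-theory and motivic cohomology}, Fields
Inst. Commun., vol.~16, Amer. Math. Soc., 1997, pp.~131--184.

\bibitem[Rio10]{Riou}
J.~Riou, \emph{Algebraic $K$-theory, $\mathbf A^1$-homotopy and Riemann--Roch
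theorems}, J. Topol. \textbf{3} (2010), 229--264; arXiv:0907.2710.

\bibitem[Wei13]{Wei}
C.~A. Weibel, \emph{The $K$-book}, Graduate Studies in Math., vol. 145, Amer.
Math. Soc., 2013.

\bibitem[Zan19]{Zan19}
F.~Zanchetta, \emph{Operations in (Hermitian) $K$-theory and related topics},
PhD thesis, University of Warwick, 2019.

\bibitem[Zan21]{Zan21}
F.~Zanchetta, \emph{Unstable operations on $K$-theory for singular schemes},
Adv. Math. \textbf{384} (2021).

\end{thebibliography}

\end{document}
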